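\documentclass[11pt, a4paper]{article}
\usepackage{a4wide,amsfonts,amsmath,amssymb,mathrsfs}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\rm E}}
\newcommand{\toP}{\;{\stackrel{{\rm Prob}}{\longrightarrow}}\;}
\newcommand{\toL}{\;{\stackrel{{\rm Law}}{\longrightarrow}}\;}
\newcommand{\fin}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\Large{\bf Milstein's type schemes for fractional SDEs:\\[1mm] an elementary proof of the exact rates}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent
{\bf R\'esum\'e.} Nous donnons une preuve courte et autonome du th\'eor\`eme de Gradinaru et Nourdin
sur l'erreur des sch\'emas de type Milstein pour une \'equation scalaire dirig\'ee par un mouvement
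brownien fractionnaire. Elle repose sur une estimation dyadique et sur la formule de Wick. Nous
corrigeons une constante dans le cas brownien, et montrons que dans les autres cas l'erreur
normalis\'ee converge presque s\^urement.\\

\noindent
{\bf Abstract:} We give a short, self-contained proof of the theorem of Gradinaru and Nourdin on the
error of Milstein's type schemes for a scalar equation driven by fractional Brownian motion. It rests
on one dyadic estimate and on Wick's formula, and uses neither Malliavin calculus nor rough paths. We
correct a constant in the Brownian case, and show that in the other cases the normalized error
converges almost surely.
}

\section{Introduction}

Consider a fractional Brownian motion $B=(B_t)_{t\in[0,1]}$ of Hurst index $H\in(0,1)$: a continuous
centered Gaussian process with $B_0=0$ and $\E|B_t-B_s|^2=|t-s|^{2H}$. Given a smooth function
$\sigma$, we are concerned with the equation
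\begin{equation}\label{sde}
dX_t=\sigma(X_t)\,dB_t,\quad t\in[0,1],\qquad X_0=x\in\R.
\end{equation}
Let $\phi$ be the flow of $\sigma$, so that $\partial_y\phi=\sigma\circ\phi$ and $\phi(x,0)=x$. As in
\cite{doss,GN}, the solution of (\ref{sde}) means the process $X^x_t=\phi(x,B_t)$. Put
$\mathscr{D}^0\sigma=\sigma$ and $\mathscr{D}^{j+1}\sigma=\sigma\,(\mathscr{D}^j\sigma)'$. The
Milstein's type scheme of size $m\ge0$, due to Nourdin \cite{N05}, is
\begin{equation}\label{scheme}
\widehat X^{(n)}_0=x,\qquad
\widehat X^{(n)}_{(k+1)/n}=\widehat X^{(n)}_{k/n}
+\sum_{j=0}^m\frac{\mathscr{D}^j\sigma(\widehat X^{(n)}_{k/n})}{(j+1)!}\,\delta_k^{\,j+1},
\qquad 0\le k<n,
\end{equation}
where $\delta_k=B_{(k+1)/n}-B_{k/n}$.

The exact error of the Euler scheme ($m=0$) was found by Neuenkirch and Nourdin \cite{NN}. Gradinaru
and Nourdin \cite[Theorem 4.1]{GN} then identified the limit of the normalized error
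$\widehat X^{(n)}_1-X^x_1$ for every $m$ and every $H>1/(m+2)$. To leading order this error is a power
variation of $B$ whose weights are evaluated along the scheme. The hard case is that of $m$ odd and
$H<1/2$, where the sum is small because of cancellations, and the proof in \cite{GN} has two parts.
The first is a limit theorem for weights $f(B_{k/n})$, for which the reader is referred to the
Malliavin calculus methods of \cite{NNT} (see also \cite{N08}). The second replaces the scheme by the
solution inside the weights. For this, the expansion of the error is substituted into itself, more
and more times as $H$ approaches $1/(m+2)$, and the resulting multiple sums are estimated by means of
\cite{NNT} again. It is written out for $H>2/(2m+3)$.

Later work went towards greater generality. Aida and Naganuma \cite{AN} allow a drift, for $m\le1$ and
$H>1/3$, and also rely on Malliavin calculus. Ueda \cite{U} treats schemes of arbitrary size with a
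drift, and a wider range of $H$ for odd $m$, through controlled path expansions of order
$\lfloor 1/H\rfloor$. General principles for passing from unweighted to weighted sums are due to
Corcuera, Nualart and Podolskij \cite{CNP} and, for weights controlled by $B$ in the sense of rough
paths, to Liu and Tindel \cite{LT1,LT2}. The last two papers are the closest in method to ours.

Our purpose is to show that one elementary argument replaces both parts of the proof in \cite{GN}.
Freeze the weights on blocks of $L$ consecutive steps. For an odd power and $H<1/2$, the
Cauchy--Schwarz inequality shows that doubling $L$ changes the normalized sum by $O(L^{H-1/2})$. This
is the familiar estimate behind Young's integral, used here in the regime where Young's condition
{\it fails}. It then says that long blocks contribute nothing. On short blocks a first order Taylor
expansion is enough, however small $H$ is, and a law of large numbers gives the limit. So little is
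required of the weights that they can be evaluated along the scheme throughout.

Apart from textbook probability (Wick's formula and, for $H=1/2$, Donsker's theorem), everything
needed for the theorem is proved below. We obtain all its cases under the hypotheses of \cite{GN},
with one constant corrected when $H=1/2$ (Remark \ref{constant}). As a by-product, we answer the
question on almost sure convergence raised in \cite[Remark 4.2]{GN}.

Section 2 deals with weighted power variations along a small perturbation of $B$. Section 3 shows
that, after a change of variable, the scheme is such a perturbation. The theorem is stated and
proved in Section 4.

\section{Weighted power variations along a perturbed path}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\mu_j$ for the $j$th moment of
$\mathscr{N}(0,1)$, and ${\rm C}^j_b$ for the class of ${\rm C}^j$ functions that are bounded together
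with their first $j$ derivatives. Constants $C$ never depend on $n$, on the integers $L,M,N$ below, or
on summation indices. The symbol $O_1(c)$ denotes a random variable whose $L^1$ norm is at most $Cc$.

Fix $p\ge2$ with $pH>1$. For each $n$, let $Y_0=0,Y_1,\dots,Y_n$ be random variables such that $Y_k$
is a function of $\delta_0,\dots,\delta_{k-1}$ and
\begin{equation}\label{pert}
|Y_{k+1}-Y_k-\delta_k|\le C|\delta_k|^p,\qquad 0\le k<n.
\end{equation}
The variables $\xi_k=n^H\delta_k$ are standard Gaussian, and we set
$$
V^\kappa_n(f)=\sum_{k=0}^{n-1}f(Y_k)\,\xi_k^\kappa .
$$

\begin{thm}\label{var}
Let $f\in{\rm C}^2_b$ and let $\kappa\ge2$ be an integer. The following holds for some $\alpha>0$.
\begin{enumerate}
\item For even $\kappa$,
\begin{equation}\label{v1}
n^{-1}V^\kappa_n(f)=\mu_\kappa\int_0^1f(B_t)\,dt+O_1(n^{-\alpha}).
\end{equation}
\item For odd $\kappa$ and $H<1/2$,
\begin{equation}\label{v2}
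n^{H-1}V^\kappa_n(f)=-\frac{\mu_{\kappa+1}}2\int_0^1f'(B_t)\,dt+O_1(n^{-\alpha}).
\end{equation}
\item For odd $\kappa$ and $H=1/2$, in ${\rm C}([0,1])\times\R$,
\begin{equation}\label{v3}
\big(B,\,n^{-1/2}V^\kappa_n(f)\big)\toL\Big(B,\int_0^1f(B_t)\,dZ_t\Big),\qquad
Z=\mu_{\kappa+1}B+\sqrt{\mu_{2\kappa}-\mu_{\kappa+1}^2}\;W,
\end{equation}
where the Brownian motion $W$ is independent of $B$ and the integral is It\^o's.
\item For odd $\kappa$ and $H>1/2$,
\begin{equation}\label{v4}
n^{-H}V^\kappa_n(f)=\mu_{\kappa+1}\int_0^{B_1}f(y)\,dy+O_1(n^{-\alpha}).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
{\rm
\begin{enumerate}
\item For $Y_k=B_{k/n}$ these limits are known: see \cite[Theorem 2.1]{GN} and \cite{N08,NNT,NP}. We
do not use those results. Our argument for (\ref{v3}) is the classical one.
\item Part (a) of Lemma \ref{freeze} is a discrete form of Young's inequality \cite{young}; compare
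\cite[Section 4]{LT1}. Its proof by dyadic refinement is standard, as in the sewing lemma
\cite{FP}. The simplification comes from the use of part (b) in the proof of (\ref{v2}).
\end{enumerate}
}
\end{rem}

We first record what is needed about $Y$ and $\xi$. Sum (\ref{pert}) and note that
$|k-j|\,n^{-pH}\le(|k-j|/n)^H$. For each $q\in[1,\infty)$, this gives
\begin{equation}\label{holder}
\|Y_k-B_{k/n}\|_q\le C_q\,n^{1-pH},\qquad \|Y_k-Y_j\|_q\le C_q\,(|k-j|/n)^H .
\end{equation}
If $F'$ and $F''$ are bounded, then (\ref{pert}) and Taylor's formula also give
\begin{equation}\label{taylor}
\|F(Y_{k+1})-F(Y_k)-F'(Y_k)\delta_k\|_q\le C\,\big\||\delta_k|^p+\delta_k^2\big\|_q\le C_q\,n^{-2H}.
\end{equation}
Next, $\E[\xi_j\xi_k]=\rho(k-j)$, where
$$
\rho(d)=\tfrac12\big(|d+1|^{2H}+|d-1|^{2H}-2|d|^{2H}\big),\qquad |\rho(d)|\le C(1+|d|)^{2H-2}.
$$
Wick's formula states that the mean of a product of centered, jointly Gaussian variables is the sum,
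over all pairings of the factors, of the products of the covariances of the pairs. For odd $\kappa$,
since $\kappa\mu_{\kappa-1}=\mu_{\kappa+1}$, it yields
\begin{equation}\label{wick}
\E[\xi_j\xi_k^\kappa]=\mu_{\kappa+1}\,\rho(k-j),\qquad
\big|\E[\xi_j^\kappa\xi_k^\kappa]-\mu_{\kappa+1}^2\,\rho(k-j)\big|\le C|\rho(k-j)|^3 .
\end{equation}
Indeed, in the second product every pairing has an odd number of pairs joining the two groups of
factors, and $(\kappa\mu_{\kappa-1})^2$ pairings have exactly one.

\begin{lem}\label{freeze}
Let $\gamma\in(0,1)$, and let $u_k,\eta_k$ $(0\le k<N)$ be random variables such that
\begin{equation}\label{hyp}
|u_k|\le K,\qquad \|u_k-u_j\|_2\le K\Big(\frac{|k-j|}N\Big)^H,\qquad
\Big\|\sum_{i\in I}\eta_i\Big\|_2\le K|I|^\gamma
\end{equation}
for all $j,k$ and all intervals of integers $I\subset[0,N)$. For $L\in\{1,2,4,\dots\}$, put
$$
T_L=\sum_{k=0}^{N-1}u_{L\lfloor k/L\rfloor}\,\eta_k .
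$$
Then, with $C$ depending only on $K$, $H$ and $\gamma$:

{\rm (a)} if $H+\gamma>1$, then $\|T_1\|_1\le CN^\gamma$;

{\rm (b)} if $H+\gamma<1$, then $\|T_L\|_1\le CN^{1-H}L^{H+\gamma-1}$ for $L\le N$.
\end{lem}

\noindent{\bf Proof.}
Let $\ell$ be a power of two and $I_i=[i\ell,(i+1)\ell)\cap[0,N)$. Then
$$
T_\ell-T_{2\ell}=\sum_{i\ {\rm odd},\ i\ell<N}\big(u_{i\ell}-u_{(i-1)\ell}\big)\sum_{k\in I_i}\eta_k .
$$
There are at most $N/\ell$ terms, each of $L^1$ norm at most $K^2(\ell/N)^H\ell^\gamma$ by the
Cauchy--Schwarz inequality. For $\ell\ge N$ we have $T_\ell=u_0\sum_k\eta_k$. Hence
$$
\|T_L\|_1\le K^2N^{1-H}\Big(N^{H+\gamma-1}+\sum_{L\le\ell<N}\ell^{H+\gamma-1}\Big),
$$
where $\ell$ runs over powers of two. Summing the geometric series gives (a) and (b).
\fin

The last condition in (\ref{hyp}) will always be checked in the same way. Suppose that
$|\E[\eta_j\eta_k]|\le C(1+|k-j|)^{-\beta}$. Then
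$\|\sum_{i\in I}\eta_i\|_2^2\le C|I|\sum_{d=1}^{|I|}d^{-\beta}$, so the condition holds
\begin{equation}\label{gamma}
\mbox{for every }\gamma>\max(\tfrac12,1-\tfrac\beta2),\quad\mbox{and also for }\gamma=\tfrac12
\mbox{ when }\beta>1.
\end{equation}
Part (a) gives the following law of large numbers.

\begin{lem}\label{lln}
Let $g\in{\rm C}^1_b$ and let $\kappa\ge1$ be odd. There is $\ve\in(0,H)$ such that, for all integers
$0\le s\le r<L\le n$,
$$
\frac Ln\sum_{i\ge0:\ iL+r<n}g(Y_{iL+s})\,\xi_{iL+s}\,\xi_{iL+r}^\kappa
=\mu_{\kappa+1}\,\rho(r-s)\int_0^1g(B_t)\,dt+O_1\big((L/n)^\ve\big).
$$
\end{lem}

\noindent{\bf Proof.}
The number $N$ of terms satisfies $|NL-n|\le L$, and so $NL\le2n$. Put
$$
u_i=g(Y_{iL+s}),\qquad \eta_i=\xi_{iL+s}\,\xi_{iL+r}^\kappa-\mu_{\kappa+1}\,\rho(r-s).
$$
By (\ref{holder}), the $u_i$ satisfy (\ref{hyp}). By (\ref{wick}), the $\eta_i$ are centered. Thus
Wick's formula for $\E[\eta_i\eta_j]$ retains only the pairings that join some factor of the $i$th
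product to some factor of the $j$th. The indices of two such factors differ by at least $|i-j|$,
whence $|\E[\eta_i\eta_j]|\le C(1+|i-j|)^{2H-2}$. Fix $\gamma$ with $\max(H,1-H)<\gamma<1$. By
(\ref{gamma}) and Lemma \ref{freeze}(a),
$$
\frac Ln\sum_{i<N}u_i\eta_i=O_1\big((L/n)^{1-\gamma}\big).
$$
What remains is $\mu_{\kappa+1}\rho(r-s)$ times a Riemann sum, and by (\ref{holder}),
$$
\frac Ln\sum_{i<N}u_i=\int_0^{NL/n}u_{\lfloor nt/L\rfloor}\,dt
=\int_0^1g(B_t)\,dt+O_1\big(n^{1-pH}+(L/n)^H\big).
$$
Take $\ve=\min(1-\gamma,\,pH-1)$.
\fin

\noindent{\bf Proof of Theorem \ref{var}.}
By (\ref{holder}), the weights $u_k=f(Y_k)$ satisfy (\ref{hyp}) with $N=n$.
\medskip

{\it 1. Proof of (\ref{v1}).} This is Lemma \ref{lln} with $L=1$, $r=s=0$, and $\kappa-1$ in place of
$\kappa$.
\medskip

{\it 2. Proof of (\ref{v2}).} Take $\eta_k=\xi_k^\kappa$, so that $T_1=V^\kappa_n(f)$, and let $L\le n$
be a power of two. By (\ref{wick}), we may use (\ref{gamma}) with $\beta=2-2H>1$ and $\gamma=1/2$.
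Lemma \ref{freeze}(b) gives
\begin{equation}\label{long}
n^{H-1}T_L=O_1(L^{H-1/2}).
\end{equation}
Now write $k=iL+r$ with $0\le r<L$. By (\ref{taylor}), the difference $f(Y_k)-f(Y_{iL})$ equals
$n^{-H}\sum_{0\le s<r}f'(Y_{iL+s})\,\xi_{iL+s}$, up to an error of $L^2$ norm at most $CLn^{-2H}$.
Multiply by $n^{H-1}\xi_k^\kappa$, sum over $k$, and apply Lemma \ref{lln} to each pair $(s,r)$:
\begin{align*}
n^{H-1}(T_1-T_L)
&=\sum_{0\le s<r<L}\ \frac1n\sum_{i\ge0:\ iL+r<n}f'(Y_{iL+s})\,\xi_{iL+s}\,\xi_{iL+r}^\kappa
+O_1(Ln^{-H})\\
&=\mu_{\kappa+1}\Big(\frac1L\sum_{0\le s<r<L}\rho(r-s)\Big)\int_0^1f'(B_t)\,dt+O_1(L^2n^{-\ve}).
\end{align*}
The expression in parentheses equals $\frac12(L^{2H-1}-1)$, because
$$
L+2\sum_{0\le s<r<L}\rho(r-s)=\E(\xi_0+\dots+\xi_{L-1})^2=L^{2H}.
$$
Adding (\ref{long}), we obtain
$$
n^{H-1}V^\kappa_n(f)=-\frac{\mu_{\kappa+1}}2\int_0^1f'(B_t)\,dt+O_1\big(L^{H-1/2}+L^2n^{-\ve}\big).
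$$
Choose for $L$ the largest power of two not exceeding $n^{\ve/3}$.
\medskip

{\it 3. Proof of (\ref{v3}).} Here the vectors $(\xi_k,\xi_k^\kappa)$ are i.i.d.\ and centered, with the
same covariance matrix as $(B_1,Z_1)$. Put $Z^n_t=n^{-1/2}\sum_{0\le k<nt}\xi_k^\kappa$ and, for $M\ge1$,
$$
U_{n,M}=\sum_{i=0}^{M-1}f(B_{i/M})\big(Z^n_{(i+1)/M}-Z^n_{i/M}\big)
=n^{-1/2}\sum_{k=0}^{n-1}f\big(B_{\lfloor Mk/n\rfloor/M}\big)\,\xi_k^\kappa .
$$
Let $U_M$ be the first of these sums with $Z$ in place of $Z^n$. The process
$n^{-1/2}\sum_{0\le k<nt}\xi_k=B_{\lceil nt\rceil/n}$ tends to $B$ uniformly, so Donsker's theorem in
$\R^2$ shows that $(B,U_{n,M})\to(B,U_M)$ in law for fixed $M$. As $M\to\infty$, $U_M$ tends to
$\int_0^1f(B_t)\,dZ_t$ in $L^2$. Finally, $n^{-1/2}V^\kappa_n(f)-U_{n,M}$ is a sum over $k$ of
martingale differences. By orthogonality and (\ref{holder}),
$$
\big\|n^{-1/2}V^\kappa_n(f)-U_{n,M}\big\|_2\le C\big(n^{1-pH}+M^{-1/2}\big).
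$$
Test against a bounded Lipschitz function, and let $n\to\infty$ and then $M\to\infty$.
\medskip

{\it 4. Proof of (\ref{v4}).} Take $\eta_k=\xi_k^\kappa-\mu_{\kappa+1}\xi_k$. By (\ref{wick}),
$|\E[\eta_j\eta_k]|\le C|\rho(k-j)|^3$, so (\ref{gamma}) applies with $\beta=6-6H$. Fix $\gamma$ with
$\max(1/2,3H-2)<\gamma<H$. Lemma \ref{freeze}(a) gives
$$
n^{-H}V^\kappa_n(f)=\mu_{\kappa+1}\sum_{k=0}^{n-1}f(Y_k)\,\delta_k+O_1(n^{\gamma-H}).
$$
Let $F(y)=\int_0^yf$. By (\ref{taylor}), the last sum is $F(Y_n)+O_1(n^{1-2H})$, and by
(\ref{holder}), $F(Y_n)=F(B_1)+O_1(n^{1-pH})$.
\fin

\section{Change of variable and fractional SDEs}

From now on we make the assumption of \cite{GN}:
$$
(\mathscr{E})\qquad \sigma\in{\rm C}^j_b\ \mbox{ for every }j,\qquad \inf_\R|\sigma|>0.
$$
Put $\psi=\phi(x,\cdot)$, so that $X^x_t=\psi(B_t)$. From $\psi'=\sigma\circ\psi$ we get, by induction,
\begin{equation}\label{psi}
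\psi^{(j+1)}=(\mathscr{D}^j\sigma)\circ\psi,\qquad j\ge0.
\end{equation}
Under $(\mathscr{E})$ these derivatives are bounded, $\psi$ is a diffeomorphism of $\R$, and
$(\psi^{-1})'=1/\sigma$ belongs to ${\rm C}^1_b$. Following \cite{NN,GN} (see also \cite{AN}), we view
the scheme as the flow evaluated along a perturbed path. Define
$$
h_m=-\frac{\mathscr{D}^{m+1}\sigma}{(m+2)!\,\sigma},\qquad g_m=h_{m+1}-\sigma'h_m,
$$
and
\begin{equation}\label{defY}
Y_k=\psi^{-1}\big(\widehat X^{(n)}_{k/n}\big),\qquad p=m+2,\qquad a=h_m\circ\psi,\qquad b=g_m\circ\psi.
\end{equation}
Then $a,b\in{\rm C}^2_b$, $Y_0=0$, and $Y_k$ is a function of $\delta_0,\dots,\delta_{k-1}$. The next
lemma is the one-step expansion of \cite{GN}, written in these variables.

\begin{lem}\label{step}
The variables $Y_k$ of (\ref{defY}) satisfy (\ref{pert}). Moreover,
\begin{equation}\label{onestep}
\big|Y_{k+1}-Y_k-\delta_k-a(Y_k)\,\delta_k^p-b(Y_k)\,\delta_k^{p+1}\big|\le C|\delta_k|^{p+2}.
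\end{equation}
\end{lem}

\noindent{\bf Proof.}
Write $y=Y_k$ and $\delta=\delta_k$. By (\ref{scheme}) and (\ref{psi}), $\psi(Y_{k+1})$ is the Taylor
polynomial $\sum_{j<p}\psi^{(j)}(y)\,\delta^j/j!$. Thus $\psi(Y_{k+1})=\psi(y+\delta)-R$ with
$|R|\le C|\delta|^p$. Since $\psi^{-1}$ is Lipschitz, (\ref{pert}) follows, and it implies
(\ref{onestep}) when $|\delta|>1$. When $|\delta|\le1$ we have $R^2\le C|\delta|^{p+2}$, and, uniformly
in $y$,
\begin{align*}
Y_{k+1}-y-\delta&=-\frac R{\psi'(y+\delta)}+O(R^2)\\
&=-\Big(\frac{\psi^{(p)}(y)}{p!\,\psi'(y)}\,\delta^p
+\frac{\psi^{(p+1)}(y)}{(p+1)!\,\psi'(y)}\,\delta^{p+1}\Big)
\Big(1-\frac{\psi''(y)}{\psi'(y)}\,\delta\Big)+O(|\delta|^{p+2}).
\end{align*}
By (\ref{psi}), the coefficients of $\delta^p$ and $\delta^{p+1}$ are $a(y)$ and $b(y)$.
\fin

\section{Rate of convergence of the schemes}

\subsection{Statement of the main result}

\begin{thm}[Gradinaru and Nourdin]\label{main}
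Suppose that $(\mathscr{E})$ holds, that $m\ge0$ is an integer, and that $1/(m+2)<H<1$. Then
$\widehat X^{(n)}_1\to X^x_1$ almost surely, and the error behaves as follows when $n\to\infty$.

\textbullet\quad For even $m$,
\begin{equation}\label{m1}
n^{(m+2)H-1}\big[\widehat X^{(n)}_1-X^x_1\big]\toP\mu_{m+2}\,\sigma(X^x_1)\int_0^1h_m(X^x_t)\,dt.
\end{equation}

\textbullet\quad For odd $m$ and $H<1/2$,
\begin{equation}\label{m2}
n^{(m+3)H-1}\big[\widehat X^{(n)}_1-X^x_1\big]\toP
\mu_{m+3}\,\sigma(X^x_1)\int_0^1\big(g_m-\tfrac12\sigma h_m'\big)(X^x_t)\,dt.
\end{equation}

\textbullet\quad For odd $m$ and $H=1/2$, with a Brownian motion $W$ independent of $B$,
\begin{multline}\label{m3}
n^{(m+1)/2}\big[\widehat X^{(n)}_1-X^x_1\big]\toL
\sigma(X^x_1)\Big(\int_0^1h_m(X^x_t)\Big[\sqrt{\mu_{2m+4}-\mu_{m+3}^2}\;dW_t+\mu_{m+3}\,dB_t\Big]\\
+\mu_{m+3}\int_0^1g_m(X^x_t)\,dt\Big).
\end{multline}

\textbullet\quad For odd $m$ and $H>1/2$,
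\begin{equation}\label{m4}
n^{(m+1)H}\big[\widehat X^{(n)}_1-X^x_1\big]\toP
\mu_{m+3}\,\sigma(X^x_1)\int_0^{B_1}h_m(\phi(x,y))\,dy.
\end{equation}
\end{thm}

\begin{rem}\label{constant}
{\rm
The statement differs from \cite[Theorem 4.1]{GN} in one place. There, the coefficient of $dW$ in
(\ref{m3}) is printed as $\sqrt{\mu_{2m+4}}$. But $\mu_{2m+4}$ is the whole variance of $\xi_k^{m+2}$,
and the $dB$ term already carries the part $\mu_{m+3}^2$ of it. The second moments of the two
candidate limits differ by $\mu_{m+3}^2\,\E[\sigma(X^x_1)^2\int_0^1h_m(X^x_t)^2dt]$, so the printed
version holds only if $h_m\equiv0$. For $m=1$ our coefficient is $\sqrt{15-9}=\sqrt6$, which is the
value obtained in \cite{AN}.
}
\end{rem}

The proof also gives the following complement. For (\ref{m1}) it is announced in
\cite[Remark 4.2]{GN}, where the case of (\ref{m2}) is left as an open question.

\begin{prop}\label{as}
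The convergences (\ref{m1}), (\ref{m2}) and (\ref{m4}) hold almost surely.
\end{prop}

\subsection{Proof of Theorem \ref{main}}

We keep the notation (\ref{defY}). Since $pH>1$, Lemma \ref{step} shows that Section 2 applies to $Y$.
\medskip

{\it 1. Almost sure convergence and reduction.} Put $e_n=Y_n-B_1$. By (\ref{holder}),
$\sum_n\E|e_n|^q<\infty$ for large $q$, so $e_n\to0$ almost surely. Now
$$
\widehat X^{(n)}_1-X^x_1=\psi(B_1+e_n)-\psi(B_1)=e_n\int_0^1\psi'(B_1+te_n)\,dt,
$$
and the integral tends almost surely to $\psi'(B_1)=\sigma(X^x_1)$. This proves the first assertion.
It remains to find the limit of the normalized $e_n$, jointly with $B_1$ in the case of (\ref{m3}).
Summing (\ref{onestep}) over $k$ gives
\begin{equation}\label{error}
e_n=n^{-pH}\,V^p_n(a)+n^{-(p+1)H}\,V^{p+1}_n(b)+O_1\big(n^{1-(p+2)H}\big).
\end{equation}
Note also that $V^{p+1}_n(b)=O_1(n)$, because $b$ is bounded.
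\medskip

{\it 2. Proof of (\ref{m1}).} Here $p$ is even. By (\ref{error}),
$n^{pH-1}e_n=n^{-1}V^p_n(a)+O_1(n^{-H})$. Apply (\ref{v1}).
\medskip

{\it 3. Proof of (\ref{m2}) and (\ref{m3}).} Here $p$ is odd. By (\ref{error}), and by (\ref{v1})
with $\kappa=p+1$,
$$
n^{(p+1)H-1}e_n=n^{H-1}V^p_n(a)+\mu_{p+1}\int_0^1b(B_t)\,dt+O_1(n^{-\alpha}+n^{-H}).
$$
If $H<1/2$, apply (\ref{v2}) and use $a'=(\sigma h_m')\circ\psi$. If $H=1/2$, the exponent on the left
is $(m+1)/2$. Apply (\ref{v3}), noting that $\int_0^1b(B_t)\,dt$ and $\psi'(B_1)$ are continuous
functions of the path $B$.
\medskip

{\it 4. Proof of (\ref{m4}).} By (\ref{error}), $n^{(p-1)H}e_n=n^{-H}V^p_n(a)+O_1(n^{1-2H})$. Apply
(\ref{v4}).
\fin

\subsection{Proof of Proposition \ref{as}}

We use one more standard fact \cite[Chapter 5]{janson}: if $P$ is a polynomial of degree at most $d$ in
any finite number of jointly Gaussian variables, then $\|P\|_q\le C_{d,q}\|P\|_2$ for all $q<\infty$.

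Fix $q\ge1$. In each application of Lemma \ref{freeze}, the sums $\sum_{i\in I}\eta_i$ are such
polynomials, of degree at most $\kappa+1$. Together with (\ref{holder}), this shows that (\ref{hyp})
holds in $L^{2q}$, with the same exponents. Since $\|UV\|_q\le\|U\|_{2q}\|V\|_{2q}$, the proof of Lemma
\ref{freeze} then gives (a) and (b) in $L^q$. All the other terms $O_1(\cdot)$ above come from
(\ref{holder}), (\ref{taylor}), (\ref{onestep}) and the moments of the increments of $B$, so their
bounds hold in $L^q$ too. Hence, in each of the three cases, the normalized $e_n$ is within
$C_q\,n^{-\alpha'}$ of its limit in $L^q$, where $\alpha'>0$ does not depend on $q$. Take
$q>1/\alpha'$, and conclude by the Borel--Cantelli lemma and Step 1 of Section 4.2.
\fin

{\small
\begin{thebibliography}{99}

\bibitem{AN} S. Aida and N. Naganuma. Error analysis for approximations to one-dimensional SDEs via
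the perturbation method. {\it Osaka J. Math.} {\bf 57} (2020). arXiv:1911.11402.

\bibitem{CNP} J. M. Corcuera, D. Nualart and M. Podolskij. Asymptotics of weighted random sums.
arXiv:1402.1414 (2014).

\bibitem{doss} H. Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires.
{\it Ann. Inst. H. Poincar\'e Sect. B} {\bf 13} (1977), 99--125.

\bibitem{FP} D. Feyel and A. de La Pradelle. Curvilinear integrals along enriched paths.
{\it Electron. J. Probab.} {\bf 11} (2006), 860--892.

\bibitem{GN} M. Gradinaru and I. Nourdin. Milstein's type schemes for fractional SDEs.
{\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 45} (2009), 1085--1098. Statements are quoted
from arXiv:math/0702317.

\bibitem{janson} S. Janson. {\it Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{LT1} Y. Liu and S. Tindel. First-order Euler scheme for SDEs driven by fractional Brownian
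motions: the rough case. {\it Ann. Appl. Probab.} {\bf 29} (2019). arXiv:1703.03625.

\bibitem{LT2} Y. Liu and S. Tindel. Discrete rough paths and limit theorems.
{\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 56} (2020). arXiv:1707.01783.

\bibitem{NN} A. Neuenkirch and I. Nourdin. Exact rate of convergence of some approximation schemes
associated to SDEs driven by a fractional Brownian motion. {\it J. Theoret. Probab.} {\bf 20} (2007).
arXiv:math/0601038.

\bibitem{N05} I. Nourdin. Sch\'emas d'approximation associ\'es \`a une \'equation diff\'erentielle
dirig\'ee par une fonction h\"old\'erienne; cas du mouvement brownien fractionnaire.
{\it C. R. Acad. Sci. Paris, Ser. I} {\bf 340} (2005), 611--614.

\bibitem{N08} I. Nourdin. Asymptotic behavior of weighted quadratic and cubic variations of
fractional Brownian motion. {\it Ann. Probab.} {\bf 36} (2008). arXiv:0705.0570.

\bibitem{NNT} I. Nourdin, D. Nualart and C. A. Tudor. Central and non-central limit theorems for
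weighted power variations of fractional Brownian motion.
{\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 46} (2010). arXiv:0710.5639.

\bibitem{NP} I. Nourdin and G. Peccati. Weighted power variations of iterated Brownian motion.
{\it Electron. J. Probab.} {\bf 13} (2008). arXiv:0711.0858.

\bibitem{U} K. Ueda. Error distribution for one-dimensional stochastic differential equation driven
by fractional Brownian motion. arXiv:2309.13897 (2023).

\bibitem{young} L. C. Young. An inequality of the H\"older type, connected with Stieltjes
integration. {\it Acta Math.} {\bf 67} (1936), 251--282.

\end{thebibliography}
}

\end{document}
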